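\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Alg{\operatorname{Alg}}
\newcommand\HAlg{\operatorname{HAlg}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\End{\operatorname{End}}
\newcommand\colim{\operatorname{colim}}
\newcommand\op{\operatorname{op}}
\newcommand\id{\operatorname{id}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Fin{\mathbf{Fin}}
\newcommand\Sp{\mathbf{S}}
\newcommand\BD{\boldsymbol{\Delta}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cc{\mathcal{C}}
\newcommand\ce{\mathcal{E}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\ct{\mathcal{T}}
\newcommand\cw{\mathcal{W}}


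\begin{document}
\title{On static animations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The animation of a category with finite coproducts is sometimes an ordinary category. We determine exactly when this happens, for an arbitrary small $\infty$-category with finite coproducts. We also characterize the objects of an ordinary finitely cocomplete category which are projective in the $\infty$-categorical sense.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of D. Quillen \cite{Q}, the standard way to derive a variety of algebras has been to replace algebras by simplicial algebras. If the variety is given by a category $\ct$ with finite products, the result is the $\infty$-category $\HAlg(\ct)$ of finite product preserving functors from $\ct$ to spaces (see \cite{Ba}, \cite{Be} and \cite{Lu}). This definition makes sense when $\ct$ is itself an $\infty$-category. The $\infty$-categories obtained in this way are the \textit{homotopy varieties} of \cite{R}, and $\HAlg(\cc^{\op})$ is now usually called the \textit{animation} of $\cc$.

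Animation may add nothing. B. Bhatt and P. Scholze proved that perfect simplicial $\mathbb F_p$-algebras are discrete (\cite{BS}, 11.6), and B. Antieau \cite{A} proved that the animation of the opposite of the category of finite sets is an ordinary category. Such animations are called \textit{static}. Antieau points out that these were the only two examples known to him. He also notes that few objects of ordinary categories are known to be projective in the $\infty$-categorical sense. E. Bouaziz \cite{Bo} then found a sufficient condition: $\HAlg(\ct)$ is static if every object of $\ct$ has a majority operation, which is the case when $\ct$ is distributive with complemented diagonals. This covers finite sets acted on by a groupoid but, as he observes, the construction can fail for a monoid. These papers leave open which animations are static and which objects of ordinary categories are projective.

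We answer both questions. With an object $X$ of $\ct$ we associate certain finitely additive \textit{measures} on its idempotent binary operations. They depend only on the homotopy category of $\ct$. If all measures have total mass zero, then all homotopy algebras are discrete at $X$. Otherwise, non-trivial homotopy groups occur at $X$ in every positive degree. Our main result (\ref{main}) says that a homotopy variety is static iff its variety of discrete objects is congruence meet-semidistributive, and that every other homotopy variety has an object which is not truncated. Measures also characterize the projective objects of any finitely cocomplete category (\ref{proj}). For instance, all projective $C^*$-algebras are projective in the $\infty$-categorical sense. In the last section we find the exact substitute for complemented diagonals in a Heyting pretopos: all its slices are static theories iff its logic satisfies Dummett's law (\ref{dummett}).

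The closest earlier work is that of W. Taylor \cite{T}. He showed that the laws which a one-sorted variety imposes on the homotopy groups of its topological algebras are determined by its idempotent operations, and that any non-trivial such law forces commutativity. The use of idempotent operations below is his idea. In universal algebra, it is known that congruence meet-semidistributivity is equivalent to satisfying an idempotent Mal'cev condition which fails in all non-trivial varieties of modules (see \cite{KK}, Chapter 8, which builds on \cite{KS} and \cite{Li}). For an ordinary one-sorted theory, \ref{main} can be obtained by combining these two results, and we claim no novelty for that case. In general, the theory has higher homotopy of its own and its equations hold only up to unpointed homotopy. Our proofs are direct, apart from one use of commutator theory in \ref{sd}.

\section{Homotopy algebras}

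We use $\infty$-categories as in \cite{Lu} and write $\Sp$ for the $\infty$-category of spaces. A space is \textit{discrete} if its components are contractible. An $\infty$-category is \textit{ordinary} if its mapping spaces are discrete.

An \textit{algebraic theory} is a small $\infty$-category $\ct$ with finite products. Finite product preserving functors $\ct\to\Sp$ are called \textit{homotopy $\ct$-algebras} and form the $\infty$-category $\HAlg(\ct)$. Those with discrete values are called \textit{$\ct$-algebras} and form a many-sorted variety $\Alg(\ct)$. The homotopy category $\Ho(\ct)$ has finite products, the functor $\ct\to\Ho(\ct)$ preserves them, and $\Alg(\ct)\simeq\Alg(\Ho(\ct))$.

\begin{defi}
An object $X$ of an algebraic theory $\ct$ is \textit{static} if $A(X)$ is discrete for every homotopy $\ct$-algebra $A$. The theory $\ct$ is \textit{static} if all its objects are.
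\end{defi}

\begin{rem}\label{basic}
(a) By the Yoneda lemma, an object of $\HAlg(\ct)$ is $n$-truncated iff all its values are. Hence $\HAlg(\ct)$ is ordinary iff $\ct$ is static.

(b) Static objects are closed under finite products and retracts.

(c) The category $\BD^{\op}$ is homotopy sifted, i.e., geometric realization commutes with finite products of spaces. Thus the pointwise realization $|B|$ of a simplicial object $B$ of $\Alg(\ct)$ is a homotopy $\ct$-algebra (see \cite{R}, 4.5(f) and 4.14, or \cite{Lu}, 5.5.8).
\end{rem}

A \textit{Beck module} over a $\ct$-algebra $A$ is an abelian group object $N\to A$ in $\Alg(\ct)/A$. Explicitly, the fibre $N_a$ over each $a\in A(X)$ is an abelian group, and each morphism $f:X\to Y$ induces a homomorphism $N_a\to N_{A(f)(a)}$. The module is \textit{zero} if all fibres are.

A \textit{congruence} on $A$ is a subalgebra $\alpha\subseteq A\times A$ such that each $\alpha(X)$ is an equivalence relation. Congruences form a lattice whose meets are computed pointwise. Joins are pointwise too, because the increasing union of the relations $\beta\circ\gamma\circ\dots\circ\beta\circ\gamma$ is a subalgebra. A variety is \textit{congruence meet-semidistributive} if
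$$
\alpha\wedge\beta=\alpha\wedge\gamma\quad\text{implies}\quad
\alpha\wedge(\beta\vee\gamma)=\alpha\wedge\beta
$$
for all congruences $\alpha,\beta,\gamma$ on each of its algebras.

\section{Measures}

In this section, $X$ is an object of an ordinary category with finite products. For a non-empty finite set $I$, let $E_X(I)$ be the set of \textit{idempotent operations} $f:X^I\to X$, i.e., of morphisms whose composite with the diagonal is $\id_X$. A map $\sigma:I\to J$ induces
$$
\sigma_*:E_X(I)\to E_X(J),\qquad \sigma_*f=f\cdot X^\sigma.
$$
So $E_X$ is a functor, and the projections give a natural map $I\to E_X(I)$. We write $\sigma_*$ as a substitution of variables. In particular, $x,y\in E_X(2)$ are the two projections, and $t\in E_X(3)$ yields binary operations such as $t(x,x,y)$.

\begin{defi}\label{measure}
A \textit{measure} on $X$ with values in an abelian group $M$ is a map $\mu:E_X(2)\to M$ such that
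$$
\mu(t(x,x,y))=\mu(t(x,y,y))+\mu(t(y,x,y))
$$
for all $t\in E_X(3)$. Its \textit{mass} is $\mu(x)$. The object $X$ is \textit{null} if every measure on $X$ has mass $0$.
\end{defi}

\begin{rem}\label{finite}
(a) The third projection shows that $\mu(y)=0$.

(b) By considering the universal measure, we see that $X$ is null iff there are $t_1,\dots,t_k\in E_X(3)$ and integers $n_i$ such that
$$
[x]=\sum_{i=1}^k n_i\bigl([t_i(x,x,y)]-[t_i(x,y,y)]-[t_i(y,x,y)]\bigr)
$$
in the free abelian group on $E_X(2)$. The relations used here are those in the usual presentation of $\pi_0$ of the spectrum of a $\Gamma$-space (cf.\ \cite{S}).
\end{rem}

\begin{exam}\label{ex}
(a) A \textit{majority operation} is a ternary operation $t$ with $t(x,x,y)=x$ and $t(x,y,y)=t(y,x,y)=y$. It gives $\mu(x)=2\mu(y)=0$, so $X$ is null. Perfect $\mathbb F_p$-algebras have the majority operation
$$
t(x,y,z)=z+(x-z)^{1/p}(y-z)^{(p-1)/p}.
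$$

(b) Let $X$ be a semilattice. The operation $t(x,y,z)=xyz$ gives $\mu(xy)=0$, and then $t(x,y,z)=xy$ gives $\mu(x)=2\mu(xy)=0$. Thus $X$ is null, although the theory of semilattices has no majority operation.
\end{exam}

\begin{defi}
An \textit{action} of $E_X$ on an object $Z$ of a category with finite products is a family of maps
$$
E_X(I)\to\hom(Z^I,Z),\qquad f\mapsto f^Z,
$$
which is natural in $I$ and sends $\id_X$ to $\id_Z$.
\end{defi}

By naturality, each $f^Z$ is idempotent and projections act as projections. Finite product preserving functors carry actions to actions.

\begin{lemma}\label{abelian}
If $X$ is null and $E_X$ acts on $N$ in the category of abelian groups, then $N=0$.
\end{lemma}
\begin{proof}
Since $t^N(a,a,0)=t^N(a,0,0)+t^N(0,a,0)$, the formula $\mu(f)=f^N(-,0)$ defines a measure with values in $\End(N)$. Its mass is $\id_N$.
\end{proof}

The next lemma is classical.

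\begin{lemma}\label{boolean}
The direct factors of a group $G$ with trivial centre form a Boolean algebra under intersection and product of subgroups.
\end{lemma}
\begin{proof}
Let $G=H\times H'=K\times K'$ and let $q$ be the projection onto $K$. Since the centre is trivial, $H$ is the centralizer of $H'$. For $h\in H$ and $h'\in H'$ we have
$$
[q(h),h']=[q(h),q(h')]=q([h,h'])=1.
$$
Hence $q(H)\subseteq H$, and so $H=(H\cap K)\times(H\cap K')$. By induction, any finitely many direct factors are subproducts of a single finite direct decomposition of $G$. The subproducts of such a decomposition form a Boolean algebra.
\end{proof}

\begin{propo}\label{vanish}
If $X$ is null and $E_X$ acts on a space $Z$ in the unpointed homotopy category $\Ho(\Sp)$, then $Z$ is discrete.
\end{propo}
\begin{proof}
Let $Z_0$ be a component of $Z$. Since $Z_0^I$ is connected and $f^Z$ is idempotent up to homotopy, $f^Z$ maps $Z_0^I$ to $Z_0$. So the action restricts to $Z_0$ and we may assume that $Z$ is connected.

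Put $G=\pi_1(Z)$. Every $f\in E_X(I)$ induces a homomorphism $f^G:G^I\to G$, well defined and natural in $I$ up to conjugation. Its composite with the diagonal is an inner automorphism, so $f^G$ is surjective. Let $C$ be the centre of $G$. By surjectivity, $f^G$ maps $C^I$ to $C$, and this restriction is unchanged by conjugation. Thus $E_X$ acts on $C$, and $C$ is trivial by \ref{abelian}.

For $i\in I$, let $G_{f,i}$ be the image under $f^G$ of the $i$-th factor of $G^I$. It is normal in $G$, and therefore independent of the choice of $f^G$. These subgroups commute with each other and generate $G$. The intersection of one of them with the product of the others is central, hence trivial. Consequently
$$
G=\prod_{i\in I}G_{f,i}.
$$
Let $M$ be the Boolean algebra of \ref{boolean}, considered as an abelian group under symmetric difference. For $f\in E_X(2)$ put $\mu(f)=G_{f,1}$. For $t\in E_X(3)$ we have
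$$
\mu(t(x,y,y))=G_{t,1}\quad\text{and}\quad\mu(t(y,x,y))=G_{t,2}.
$$
The subgroup $D=\mu(t(x,x,y))$ consists of the elements $t^G(g,g,1)$, so it lies in $G_{t,1}\times G_{t,2}$. The decomposition belonging to $t(x,x,y)$ is $G=D\times G_{t,3}$. It follows that $D=G_{t,1}\times G_{t,2}$, which is the sum of $G_{t,1}$ and $G_{t,2}$ in $M$. Thus $\mu$ is a measure. Its mass is the direct factor $G$, and so $G$ is trivial.

On the unpointed homotopy category of simply connected spaces, each $\pi_n$ with $n\geq2$ is a finite product preserving functor to abelian groups. Hence $\pi_n(Z)=0$ by \ref{abelian}, and $Z$ is contractible.
\end{proof}

For the converse, consider the simplicial sphere $S^n=\Delta^n/\partial\Delta^n$, $n\geq1$. It is finite and non-empty in each degree, so we can apply $E_X$ degreewise. The simplicial set $E_X(S^n)$ has the single vertex $\id_X$.

\begin{propo}\label{sphere}
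If $X$ is not null, then $\pi_n|E_X(S^n)|$ is non-trivial for every $n\geq1$.
\end{propo}
\begin{proof}
Let $\mu$ be a measure with values in $M$ and with mass $m\neq0$. For $f\in E_X(I)$ and $U\subseteq I$, let $f_U\in E_X(2)$ be obtained by substituting $x$ for the variables in $U$ and $y$ for the others. If $U$ and $V$ are disjoint, let $\sigma:I\to\{1,2,3\}$ send $U$ to $1$, $V$ to $2$ and the rest to $3$. Applying \ref{measure} to $\sigma_*f$ gives
$$
\mu(f_{U\cup V})=\mu(f_U)+\mu(f_V).
$$
Write $M[I]=M\otimes\Z[I]$ and define
$$
\varphi_I:E_X(I)\to M[I],\qquad
\varphi_I(f)=\sum_{i\in I}\mu(f_{\{i\}})\otimes i.
$$
For any $\sigma:I\to J$ we have $(\sigma_*f)_{\{j\}}=f_{\sigma^{-1}(j)}$, so additivity shows that $\varphi$ is natural. It sends the $i$-th projection to $m\otimes i$. Therefore the composite
$$
S^n\to E_X(S^n)\to M[S^n]
$$
equals the Hurewicz map $S^n\to\Z[S^n]$ followed by the change of coefficients $1\mapsto m$. It sends the generator of $\pi_n(S^n)$ to the non-zero element $m$ of $\pi_n(M[S^n])=H_n(S^n;M)=M$.
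\end{proof}

\section{Static homotopy varieties}

An object of an algebraic theory $\ct$ will be called null if it is null in $\Ho(\ct)$.

\begin{theo}\label{local}
Let $X$ be an object of an algebraic theory $\ct$ and let $n\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is null;
\item[(ii)] $X$ is static;
\item[(iii)] $\pi_n(A(X),a)$ is trivial for every homotopy $\ct$-algebra $A$ and every $a\in A(X)$;
\item[(iv)] $N_a=0$ for every Beck module $N$ over a $\ct$-algebra $A$ and every $a\in A(X)$.
\end{enumerate}
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii). A homotopy algebra $A$ induces a finite product preserving functor $\Ho(\ct)\to\Ho(\Sp)$. Thus $E_X$ acts on $A(X)$ in $\Ho(\Sp)$ and \ref{vanish} applies.

(ii)$\Rightarrow$(iii) is evident.

(iii)$\Rightarrow$(i). Consider the simplicial $\ct$-algebra $B^n$ given by
$$
B^n_k(Y)=\hom_{\Ho(\ct)}(X^{S^n_k},Y).
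$$
Restriction to the diagonal maps $B^n(X)$ to the constant simplicial set $\hom_{\Ho(\ct)}(X,X)$. The fibre over $\id_X$ is $E_X(S^n)$, which is therefore a component of $B^n(X)$. By \ref{basic}(c), $|B^n|$ is a homotopy $\ct$-algebra. Hence $\pi_n|E_X(S^n)|$ is trivial, and $X$ is null by \ref{sphere}.

(i)$\Rightarrow$(iv). The fibre of $N$ over the diagonal element $(a)_{i\in I}$ of $A(X^I)$ is $N_a^I$, and every $f\in E_X(I)$ sends this element to $a$. So $E_X$ acts on the abelian group $N_a$ and \ref{abelian} applies.

(iv)$\Rightarrow$(i). Let $F=\hom_{\Ho(\ct)}(X,-)$ be the algebra of vertices of $B^2$ and put
$$
N(Y)=\coprod_{u\in F(Y)}\pi_2(|B^2(Y)|,u).
$$
Since realization and $\pi_2$ preserve finite products, $N$ is a Beck module over $F$. Its fibre over $\id_X$ is $\pi_2|E_X(S^2)|$. Thus $X$ is null by \ref{sphere}.
\end{proof}

We now need three facts about the commutator $[\alpha,\beta]$ of congruences in one-sorted varieties. They are taken from K. Kearnes and \'A. Szendrei \cite{KS}; the third is also due to P. Lipparini \cite{Li}. For a congruence $\alpha$ on an algebra $D$, let $L_\alpha\subseteq\Z[D]$ be the subgroup generated by the elements
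$$
[s(\mathbf a,\mathbf b)]-[s(\mathbf a,\mathbf b')]
-[s(\mathbf a',\mathbf b)]+[s(\mathbf a',\mathbf b')],
$$
where $s$ is a term, the tuples $\mathbf a,\mathbf a'$ are coordinatewise $\alpha$-related, and so are $\mathbf b,\mathbf b'$.
\begin{enumerate}
\item[(C1)] A pair $(u,v)$ belongs to the linear commutator $[\alpha,\alpha]_\ell$ iff $[v]-[u]\in L_\alpha$ (\cite{KS}, Lemma 2.6(5)).
\item[(C2)] If a variety satisfies an idempotent Mal'cev condition which fails in the variety of sets, then $[\alpha,\alpha]_\ell=[\alpha,\alpha]$ in its algebras.
\item[(C3)] A variety is congruence meet-semidistributive iff $[\alpha,\beta]=\alpha\wedge\beta$ in all its algebras.
\end{enumerate}

\begin{propo}\label{sd}
If all objects of $\ct$ are null, then $\Alg(\ct)$ is congruence meet-semidistributive.
\end{propo}
\begin{proof}
Fix an object $X$. Let $\cw$ be the one-sorted variety whose operations are the idempotent operations on $X$ and whose equations are those valid in $\Ho(\ct)$. For a $\ct$-algebra $A$, the set $A(X)$ is an algebra in $\cw$, and congruences on $A$ give congruences on $A(X)$. Since meets and joins are pointwise and $X$ is arbitrary, it suffices to prove that $\cw$ is congruence meet-semidistributive.

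Choose $t_1,\dots,t_k$ as in \ref{finite}(b). Take the equations which say that the $t_i$ are idempotent, together with all equations valid in $\cw$ between two of the binary terms displayed there. They form an idempotent Mal'cev condition which implies the displayed equality. Projections on a two-element set cannot satisfy it, because they carry the measure $\mu(x)=1$, $\mu(y)=0$. Thus (C2) applies to $\cw$.

Let $\alpha$ be a congruence on $D\in\cw$ and let $(u,v)\in\alpha$. Put
$$
\mu(f)=[f(v,u)]-[u]\in\Z[D]/L_\alpha.
$$
This is a measure, because for $t\in E_X(3)$ the difference of the two sides in \ref{measure} is represented by
$$
[t(u,u,u)]-[t(u,v,u)]-[t(v,u,u)]+[t(v,v,u)]\in L_\alpha.
$$
Hence its mass $[v]-[u]$ vanishes. By (C1) and (C2), $[\alpha,\alpha]=\alpha$. The commutator is monotone and lies below the meet, so
$$
\alpha\wedge\beta=[\alpha\wedge\beta,\alpha\wedge\beta]
\leq[\alpha,\beta]\leq\alpha\wedge\beta
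$$
for all $\alpha$ and $\beta$. The claim follows from (C3).
\end{proof}

\begin{theo}\label{main}
For an algebraic theory $\ct$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\HAlg(\ct)$ is an ordinary category;
\item[(ii)] every homotopy $\ct$-algebra is $n$-truncated for some $n$, which may depend on the algebra;
\item[(iii)] every object of $\ct$ is null;
\item[(iv)] $\Alg(\ct)$ is congruence meet-semidistributive;
\item[(v)] every Beck module in $\Alg(\ct)$ is zero.
\end{enumerate}
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii) is evident.

(ii)$\Rightarrow$(iii). Suppose that $X$ is not null. By \ref{local}, for each $n\geq1$ there are a homotopy algebra $A_n$ and a point $a_n$ such that $\pi_n(A_n(X),a_n)$ is non-trivial. The pointwise product $\prod_nA_n$ is a homotopy algebra which is not truncated.

(iii)$\Rightarrow$(iv) is \ref{sd}.

(iv)$\Rightarrow$(v). Let $N$ be a Beck module over $A$. On $N\times_AN$, let $\alpha$ be the kernel of the addition and let $\beta,\gamma$ be the kernels of the two projections. Both $\alpha\wedge\beta$ and $\alpha\wedge\gamma$ are the equality relation. The join $\beta\vee\gamma$ is the kernel of the map to $A$, so it contains $\alpha$. Hence $\alpha$ is the equality relation. Since $\alpha$ relates $(m,-m)$ to $(0,0)$ in each fibre, $N$ is zero.

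(v)$\Rightarrow$(i) follows from \ref{local} and \ref{basic}(a).
\end{proof}

\begin{coro}
Let $\cc$ be a small $\infty$-category with finite coproducts.
\begin{enumerate}
\item[(a)] If the animation of $\cc$ is an $(n,1)$-category for some finite $n$, then it is an ordinary category.
\item[(b)] The animation of $\cc$ is static iff the animation of $\Ho(\cc)$ is static. In this case $\cc\to\Ho(\cc)$ is an equivalence.
\end{enumerate}
\end{coro}
\begin{proof}
Part (a) is a special case of (ii)$\Rightarrow$(i). For (b), condition (iii) depends only on $\Ho(\cc)$, and $\cc$ is a full subcategory of its animation.
\end{proof}

\begin{exam}
Let $B$ be a finite relational structure of finite signature and let $\ct$ be the category of its finite powers and all homomorphisms between them. Then $E_B$ consists of the idempotent polymorphisms of $B$. Applying \ref{main} both to $\ct$ and to the theory formed by these polymorphisms, we see that $\ct$ is static iff they generate a congruence meet-semidistributive variety. By \cite{LZ} and \cite{BK}, this holds iff the constraint satisfaction problem for $B$, with all constants added, has bounded width.
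\end{exam}

\begin{rem}
Theorem \ref{main} does not extend to theories with countable products. Let $\ct$ be the theory whose operations are all countable convex combinations, and let $A:\ct\to\Sp$ preserve countable products. The free algebra on one generator is a point. So each point of the underlying space lifts $A$ to pointed spaces, and the operations act on each homotopy group $G$ by homomorphisms.

The midpoint acts as $(g,g')\mapsto h(g)h(g')$, where $h$ is an endomorphism with abelian image and $h(g)^2=g$. Thus $G$ is abelian and $2h=\id$. For the operation $s=\sum_{k\geq1}2^{-k}x_k$ and the element $c=s(g,2g,4g,\dots)$ we get
$$
c=h(g)+h(2c)=h(g)+c,
$$
whence $g=0$. So $A$ has discrete values. However, the kernels of the two projections and of the midpoint map $[0,1]^2\to[0,1]$ violate meet-semidistributivity.
\end{rem}

\section{Homotopy projective objects}

Let $\ck$ be an ordinary category with finite colimits. The colimit of a simplicial object $K_\bullet$ of $\ck$ exists and is the coequalizer of the reflexive pair $K_1\rightrightarrows K_0$.

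\begin{defi}
An object $P$ of $\ck$ is \textit{homotopy projective} if the map
$$
|\hom(P,K_\bullet)|\to\hom(P,\colim K_\bullet)
$$
is a homotopy equivalence for every simplicial object $K_\bullet$ of $\ck$.
\end{defi}

These are the projective objects of $\ck$ in the sense of \cite{Lu} and \cite{A}. We assume neither that $P$ is finitely presentable nor that $\ck$ is a variety.

\begin{theo}\label{proj}
An object $P$ of $\ck$ is homotopy projective iff the functor $\hom(P,-):\ck\to\Set$ preserves reflexive coequalizers and $P$ is null in $\ck^{\op}$.
\end{theo}
\begin{proof}
I. Let $P$ be homotopy projective. Since $\ck$ has finite colimits, every reflexive pair extends to a simplicial object by left Kan extension. Taking $\pi_0$ in the definition shows that $\hom(P,-)$ preserves its coequalizer.

Next, let $K_k$ be the coproduct of copies of $P$ indexed by $S^1_k$. As in the proof of \ref{local}, the simplicial set $E_P(S^1)$, formed in $\ck^{\op}$, is a component of $\hom(P,K_\bullet)$. Its realization is therefore contractible, and $P$ is null by \ref{sphere}.

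II. Assume the two conditions. Let $\ct$ be the full subcategory of $\ck^{\op}$ on the finite powers of $P$. For any $K_\bullet$, the functor $Y\mapsto\hom_\ck(Y,K_\bullet)$ is a simplicial $\ct$-algebra. By \ref{basic}(c) and \ref{local}, the space $|\hom(P,K_\bullet)|$ is discrete. Its set of components is the coequalizer of $\hom(P,K_1)\rightrightarrows\hom(P,K_0)$, which is $\hom(P,\colim K_\bullet)$.
\end{proof}

\begin{coro}
Let $P$ be a $C^*$-algebra which is projective with respect to surjections. Then $P$ is homotopy projective in the category of $C^*$-algebras.
\end{coro}
\begin{proof}
Consider a reflexive pair $K_1\rightrightarrows K_0$. The image of $K_1$ in $K_0\times K_0$ contains the diagonal, so it consists of the pairs which are congruent modulo a closed ideal $J$. The coequalizer is $K_0/J$. Since $\hom(P,-)$ preserves surjections and kernel pairs, it preserves this coequalizer.

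Let $B=P\amalg P\amalg P$ and let $J_1,J_2,J_3$ be the kernels of the three surjections $B\to P\amalg P$ which identify two of the summands. The sum of any two of them is the kernel of the codiagonal $B\to P$. Closed ideals of a $C^*$-algebra form a distributive lattice. By the Chinese remainder theorem, the image of $B\to\prod_kB/J_k$ thus consists of the triples whose entries have the same image in $P$. The three inclusions $P\to B/J_k$ of the identified summand define a morphism to this image. Any lift $P\to B$ is a majority operation in the opposite category, so $P$ is null there by \ref{ex}(a).
\end{proof}

Recall that, in a pretopos, morphisms defined on finitely many subobjects extend to their union whenever they agree on pairwise intersections.

\begin{coro}
Every injective object $P$ of a pretopos $\ce$ is homotopy projective in $\ce^{\op}$.
\end{coro}
\begin{proof}
The majority equations define a morphism to $P$ on the union of the three partial diagonals of $P^3$. It extends to $P^3$, so $P$ is null in $\ce$.

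Let $K\to K^0$ be the equalizer of a pair $K^0\rightrightarrows K^1$ with a common retraction. The two morphisms are monomorphisms and their intersection is $K$. Every morphism $K\to P$ extends to $K^0$. Any two extensions define a morphism on the union of the two copies of $K^0$, and this extends to $K^1$. Hence $\hom(-,P)$ sends the equalizer to a coequalizer, and \ref{proj} applies.
\end{proof}

For the two-element set in the category $\Fin$ of finite sets, this is \cite{A}, Corollary 1.2.

\section{Static pretoposes}

A \textit{Heyting pretopos} is a pretopos in which pulling back subobjects along any morphism has a right adjoint. Its subobject lattices are Heyting algebras, and its slices are again Heyting pretoposes. Examples are elementary toposes and the categories $\Fin^\cj$ with $\cj$ small. We regard an essentially small Heyting pretopos as an algebraic theory by means of its finite products.

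\begin{defi}
A Heyting pretopos satisfies \textit{Dummett's law} if
$$
(U\Rightarrow V)\vee(V\Rightarrow U)=Z
$$
for all subobjects $U,V$ of every object $Z$.
\end{defi}

For toposes, this condition was studied in \cite{J}. In the Boolean case, the operation constructed in the next proof is the one used in \cite{Bo}.

\begin{propo}\label{majority}
In a Heyting pretopos satisfying Dummett's law, every object $X$ has a majority operation.
\end{propo}
\begin{proof}
Let $D_{ij}\subseteq X^3$ be the equalizer of the projections $p_i$ and $p_j$. Put
$$
U=(D_{23}\Rightarrow D_{12})\quad\text{and}\quad V=(U\Rightarrow D_{23}).
$$
Since $(D_{23}\Rightarrow U)=U$, Dummett's law for $D_{23}$ and $U$ gives $U\vee V=X^3$. We also have $U\wedge V\leq U\wedge D_{23}\leq D_{12}$. So there is $t:X^3\to X$ which equals $p_1$ on $U$ and $p_2$ on $V$. It equals $p_1$ on $D_{12}$. It equals $p_1$ on $D_{13}$ because $D_{13}\leq U$, and $p_2$ on $D_{23}$ because $D_{23}\leq V$.
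\end{proof}

The converse uses a form of the familiar rigidity of three-colourings.

\begin{lemma}\label{three}
Suppose that $E_X$ has two actions $f\mapsto f'$ and $f\mapsto f''$ on the set $\{1,2,3\}$ such that $f'(\mathbf a)\neq f''(\mathbf b)$ whenever the tuples $\mathbf a$ and $\mathbf b$ differ in every coordinate. Then $X$ is not null.
\end{lemma}
\begin{proof}
Let $f$ be binary and let $a,b,c$ be distinct. Since $f''(c,c)=c$, we have $f'(a,b)\in\{a,b\}$, and likewise for $f''$. Suppose that $f'(a,b)=a$. Then $f''(b,a)=b$ and $f''(c,a)=c$. The same argument with the two actions exchanged gives $f'(c,b)=c$, $f'(a,c)=a$ and $f'(b,c)=b$. Repeating it, we find that $f'$ and $f''$ are both the first projection. By symmetry, the only other possibility is that both are the second projection. Put $\mu(f)=1$ in the first case and $\mu(f)=0$ in the second.

For $t\in E_X(3)$, let $t_i$ be obtained by substituting $x$ for the $i$-th variable and $y$ for the others. If $c\neq i$, the triple with $c$ in place $i$ and $i$ elsewhere differs from $(1,2,3)$ in every coordinate. Thus $t'(1,2,3)\neq t_i''(c,i)$ for both $c\neq i$. It follows that $\mu(t_i)=1$ iff $t'(1,2,3)=i$. Hence
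$$
\mu(t(x,x,y))=1-\mu(t_3)=\mu(t_1)+\mu(t_2).
$$
So $\mu$ is a measure with values in $\Z$ and mass $1$.
\end{proof}

\begin{propo}\label{notnull}
Let $U,V$ be subobjects of the terminal object $1$ of a Heyting pretopos such that $(U\Rightarrow V)\vee(V\Rightarrow U)\neq1$. Then the pretopos has an object which is not null.
\end{propo}
\begin{proof}
Let $W$ be the set of pairs $w=(w_1,w_2)$ of distinct elements of $\{1,2,3\}$. For $v,w\in W$ put
$$
e(v,w)=\begin{cases}
1&\text{if }v=w,\\
U&\text{if }v_1=w_1\text{ and }v_2\neq w_2,\\
V&\text{if }v_1\neq w_1\text{ and }v_2=w_2,\\
U\wedge V&\text{otherwise.}
\end{cases}
$$
This is symmetric and satisfies $e(u,v)\wedge e(v,w)\leq e(u,w)$. So it defines an equivalence relation on the coproduct of $W$ copies of $1$. Let $X$ be the quotient. Write $\|c=d\|$ for the equalizer of $c,d:1\to X$. The canonical morphisms $\bar w:1\to X$, $w\in W$, cover $X$, and $\|\bar v=\bar w\|=e(v,w)$.

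Choose a prime filter $\mathfrak p$ of subobjects of $1$ which contains neither $U\Rightarrow V$ nor $V\Rightarrow U$. Then it contains neither $V$ nor $U$. For $c:1\to X$, the finitely many subobjects $\|c=\bar w\|$ cover $1$, so one of them lies in $\mathfrak p$. The corresponding $w$ is unique, because $e(v,w)\notin\mathfrak p$ for $v\neq w$. Denote it by $\rho(c)$. The formula
$$
f^W(\mathbf w)=\rho(f(\bar{\mathbf w})),\qquad f\in E_X(I),\ \mathbf w\in W^I,
$$
defines an action of $E_X$ on the set $W$.

Suppose that the corresponding entries of $\mathbf v,\mathbf w\in W^I$ have equal first coordinates. Then $U\leq\|f(\bar{\mathbf v})=f(\bar{\mathbf w})\|$. Put $v=f^W(\mathbf v)$, $w=f^W(\mathbf w)$ and
$$
Q=\|f(\bar{\mathbf v})=\bar v\|\wedge\|f(\bar{\mathbf w})=\bar w\|.
$$
Then $Q\in\mathfrak p$ and $Q\wedge U\leq e(v,w)$. If $v_1\neq w_1$, this gives $Q\leq(U\Rightarrow V)$, contrary to the choice of $\mathfrak p$. Hence $v_1=w_1$. The same argument applies to second coordinates.

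Therefore $f^W$ induces operations $f'$ and $f''$ on $\{1,2,3\}$ along the two surjective projections from $W$, and these form two actions. Tuples $\mathbf a,\mathbf b$ which differ in every coordinate determine an element of $W^I$. Its image $(f'(\mathbf a),f''(\mathbf b))$ lies in $W$, so \ref{three} applies.
\end{proof}

\begin{theo}\label{dummett}
An essentially small Heyting pretopos $\ce$ satisfies Dummett's law iff all its slices $\ce/Z$ are static theories.
\end{theo}
\begin{proof}
If $\ce$ satisfies the law, then so do its slices. They are static by \ref{majority}, \ref{ex}(a) and \ref{local}. If the law fails for two subobjects of $Z$, then $\ce/Z$ is not static by \ref{notnull} and \ref{local}.
\end{proof}

\begin{coro}
Let $\cj$ be a small category. Suppose that, for any morphisms $m,n$ with a common domain, there is $k$ such that $n=km$ or $m=kn$. Then the animation of $(\Fin^\cj)^{\op}$ is static. If $\cj$ is a poset, the condition is also necessary.
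\end{coro}
\begin{proof}
Let $U,V$ be subfunctors of $Z$ and suppose that $z\in Z(j)$ lies neither in $U\Rightarrow V$ nor in $V\Rightarrow U$. Then there are $m,n$ with domain $j$ such that $mz\in U\setminus V$ and $nz\in V\setminus U$. This excludes both $n=km$ and $m=kn$. So the condition implies Dummett's law.

If $\cj$ is a poset violating the condition, there are incomparable elements $a,b$ with a lower bound $j$. The principal up-sets of $a$ and $b$ are subobjects $U,V$ of $1$, and $j$ lies neither in $U\Rightarrow V$ nor in $V\Rightarrow U$. Now use \ref{notnull} and \ref{local}.
\end{proof}

\begin{rem}
The condition holds for groupoids, which is the case treated in \cite{Bo}. It also holds for every monoid whose principal left ideals form a chain. For instance, the opposite of the category of finite sets with an endomorphism has a static animation.
\end{rem}

\end{document}
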